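\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\renewcommand{\theenumi}{$(\alph{enumi})$}
\renewcommand{\labelenumi}{\theenumi}

\title{Strong cliques, odd cycles and Hadwiger number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cames van Batenburg, de Joannis de Verclos, Kang and Pirot showed that, for $k\ge 4$, a strong clique in a $K_k$-minor-free multigraph of maximum degree $\Delta$ has at most $\frac32(k-2)\Delta$ edges.

We give a short, self-contained proof. It rests on the observation that vertex-disjoint odd cycles in a strong clique can be visited, in any prescribed order, by a path consisting of one vertex from each.
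\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, multigraphs are finite and have no loops. A set $X$ of edges of a multigraph $G$ is a {\em strong clique} if any two of its members share an end or have adjacent ends. The maximum size of a strong clique is the {\em strong clique number} $\omega_2'(G)$. Since an induced matching contains at most one edge of a strong clique, $\omega_2'(G)$ is a lower bound on the {\em strong chromatic index} $\chi_2'(G)$, the minimum number of induced matchings that cover the edges of $G$.

In general, both parameters can be quadratic in the maximum degree $\Delta$, but excluding a fixed minor makes them at most linear. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FSGT90} proved that $\chi_2'\le 4\Delta+4$ for planar simple graphs. For planar multigraphs, Kang and van Loon~\cite{LoKa19} proved that $\chi_2'\le 6\Delta$ and found examples needing $\frac92\Delta-3$ colours. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP} went on to conjecture that $\chi_2'\le\frac32(k-2)\Delta$ for multigraphs with no $K_k$ minor, where $k\ge4$. Their main theorem is the corresponding bound for strong cliques.

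\begin{thm}[\cite{CJKP}]\label{thm:main}
If $k\ge 4$ and $G$ is a multigraph with maximum degree $\Delta$ and no $K_k$ minor, then $\omega_2'(G)\le\frac32(k-2)\Delta$.
\end{thm}

\noindent
They also showed that the coefficient $\frac32(k-2)$ is best possible for every $k\ge4$, and that the statement is false for $k=3$. Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.

The proof in~\cite{CJKP}, the only earlier one we know of, has two stages. The first passes from the strong clique to a family of vertex-disjoint edges and odd cycles. This is done by an inductive decomposition of edge weights, using four kinds of perturbation. The second stage finds a clique minor. It classifies the ways in which two triangles can be joined, records these in an auxiliary mixed graph, and partitions that graph into arborescences. From the arborescences it assembles a tree, which is then adapted to seven cases. The last case also needs a description of how a triangle can attach to a $7$-cycle.

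We keep three ideas from~\cite{CJKP}: the passage to edges and odd cycles, the count in Claim~\ref{clm:count} below, and the formation of the minor from a matching and one further connected set. For the first stage we replace the weight decomposition with a standard double cover argument. The main saving is in the second stage, where Lemma~\ref{lem:path} supplies the connected set directly, as a path. The classification of pairs of triangles, the mixed graph and the arborescences are then unnecessary. Six of the seven cases become a single application of the lemma, and the seventh reduces to the pigeonhole principle.

\subsection*{Outline of the paper}
Section~\ref{sec:reduction} contains the reduction to edges and odd cycles, and Section~\ref{sec:path} the construction of the path. The two are combined in Section~\ref{sec:upper} to prove Theorem~\ref{thm:main}. No outside result is used without proof.

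\section{A reduction to edges and odd cycles}\label{sec:reduction}

We say that a cycle is {\em in} a set $X$ of edges if all of its edges belong to $X$. The following lemma and its proof are standard in the theory of $2$-matchings, cf.~\cite[Ch.~6]{LoPl86}.

\begin{lemma}\label{lem:reduction}
Let $X$ be a set of edges of a multigraph $G$ of maximum degree $\Delta\ge1$. Then some family of vertex-disjoint edges and odd cycles in $X$ covers at least $2|X|/\Delta$ vertices.
\end{lemma}

\begin{proof}
Form a bipartite multigraph with two vertices $v^+,v^-$ for each vertex $v$ of $G$, and two edges $u^+v^-,v^+u^-$ for each edge $uv$ of $X$. It has $2|X|$ edges and maximum degree at most $\Delta$. By K\H{o}nig's theorem~\cite{Kon16}, the edges of a bipartite multigraph of maximum degree at most $\Delta$ can be partitioned into $\Delta$ matchings.\footnote{We recall the usual proof. Colour the edges properly one at a time, using $\Delta$ colours. To colour $xy$, take a colour $\alpha$ missing at $x$ and a colour $\beta$ missing at $y$. If $\alpha$ is present at $y$, exchange $\alpha$ and $\beta$ on the maximal path from $y$ in these two colours. This path enters the side of $x$ only along edges of colour $\alpha$, so it avoids $x$. Now give $xy$ the colour $\alpha$.} So there is a matching with at least $2|X|/\Delta$ edges.

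Draw an arc from $u$ to $v$ for each edge $u^+v^-$ of this matching. All in-degrees and out-degrees are at most $1$, so the arcs form vertex-disjoint directed paths and cycles, the cycles having length at least $2$. Keep the odd cycles. From each path or even cycle with $\ell$ arcs, keep $\lceil\ell/2\rceil$ disjoint edges by taking every second arc. In each component, what we keep covers at least as many vertices as there were arcs.
\end{proof}

\section{A path through the odd cycles}\label{sec:path}

We identify an edge $g$ with its set of ends, and write $N[g]$ for the set consisting of these two vertices and all their neighbours in $G$. If $g$ belongs to a strong clique $X$, then $N[g]$ meets every edge of $X$. This remark is familiar from the study of $2K_2$-free graphs~\cite{CGTT90}, and it is applied to triangles in~\cite[Sec.~4]{CJKP}. Our point is that along odd cycles it can be iterated.

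\begin{lemma}\label{lem:path}
Let $X$ be a strong clique of a multigraph $G$, let $e,f\in X$ (possibly equal), and let $C_1,\dots,C_m$ be odd cycles in $X$, where $m\ge0$. Then there are vertices
\[
x_0\in e,\quad x_1\in V(C_1),\quad\dots,\quad x_m\in V(C_m),\quad x_{m+1}\in f
\]
such that $x_i$ and $x_{i+1}$ are equal or adjacent for each $0\le i\le m$.
\end{lemma}

\begin{proof}
Let $g\in X$. An odd cycle in $X$ cannot alternate between $N[g]$ and its complement, and it has no edge with both ends outside $N[g]$. So it has an edge with both ends in $N[g]$.

Starting with $e_0=e$, we can thus choose for $i=1,\dots,m$ an edge $e_i$ of $C_i$ with $e_i\subseteq N[e_{i-1}]$. Take $x_{m+1}\in f\cap N[e_m]$. Then, for $i=m,\dots,0$ in turn, we have $x_{i+1}\in N[e_i]$, and we take $x_i\in e_i$ equal or adjacent to $x_{i+1}$.
\end{proof}

\noindent
If the cycles are vertex-disjoint, then $x_1\dots x_m$ is a path of $G$. If moreover $e$ and $f$ are disjoint from the cycles and from each other, then so is $x_0\dots x_{m+1}$.

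\section{The bound on strong cliques}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has a strong clique $X$ with $|X|>\frac32(k-2)\Delta$. By Lemma~\ref{lem:reduction}, there is a family $\mathcal D$ of vertex-disjoint single edges and odd cycles in $X$ that covers $n\ge 3k-5$ vertices. Write $|D|$ for the number of vertices of $D\in\mathcal D$, and let $\mu=\sum_{D\in\mathcal D}\lfloor|D|/2\rfloor$.

\begin{claim}\label{clm:count}
We have $\mu=k-1$, and $\mathcal D$ consists either of
\begin{enumerate}
\item\label{short} cycles of length $3$ or $5$ and at most two single edges, or of
\item\label{seven} one $7$-cycle and some triangles (possibly none).
\end{enumerate}
\end{claim}

\begin{proof}
The members of $\mathcal D$ contain $\mu$ disjoint edges of $X$. Contracting these gives a $K_\mu$ minor, so $\mu\le k-1$. Hence
\[
\sum_{D\in\mathcal D}\bigl(3\lfloor|D|/2\rfloor-|D|\bigr)=3\mu-n\le 3(k-1)-(3k-5)=2.
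\]
A single edge contributes $1$ to the sum and a cycle of length $2j+1$ contributes $j-1\ge0$, which leaves only~\ref{short} and~\ref{seven}. As the sum is nonnegative, we also have $3\mu\ge n\ge3k-5$, so $\mu=k-1$.
\end{proof}

Call a nonempty path $T$ of $G$ a {\em transversal} if it consists of exactly one vertex from each cycle of $\mathcal D$. Deleting these vertices turns each cycle into a path with a perfect matching. These matchings and the single edges of $\mathcal D$ together form a matching $M_T\subseteq X$ of size $k-1$ that is vertex-disjoint from $T$. Say that $T$ {\em misses} an edge of $M_T$ if neither end of that edge has a neighbour in $T$. It suffices to find a transversal that misses no edge, since then $T$ and the edges of $M_T$ are the branch sets of a $K_k$ minor, a contradiction.

On each cycle, $T$ does not miss the edges of $M_T$ that lie next to the deleted vertex. So the only edges it can miss are the single edges in case~\ref{short}, and the edge of the $7$-cycle opposite the deleted vertex in case~\ref{seven}. In both cases, let $C_1,\dots,C_m$ be the cycles of $\mathcal D$ of length at most $5$.

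\medskip\noindent{\em Case~\ref{short}.}
Here $m\ge1$, because $\mu=k-1\ge3$. Choose $e,f\in X$ so that each single edge of $\mathcal D$ is one of them. Lemma~\ref{lem:path} gives a transversal $x_1\dots x_m$ that misses no single edge, as required.

\medskip\noindent{\em Case~\ref{seven}.}
Let $v_0v_1\dots v_6$ be the $7$-cycle, with indices modulo $7$. An {\em $(i,j)$-link} is a path $v_ix_1\dots x_mv_j$ of $G$ with $x_s\in V(C_s)$ for each $s$. Call it {\em good} if $j\in\{i+3,i+4\}$, that is, if $v_j$ lies on the edge opposite $v_i$. Deleting $v_j$ from a good link leaves a transversal that misses no edge. So we may assume that no link is good.

For each $i$, Lemma~\ref{lem:path} with $e=v_{i-1}v_i$ and $f=v_{i+2}v_{i+3}$ gives a link $L_i$ from $e$ to $f$. Three of the four possible pairs of ends would make it good, so $L_i$ is an $(i,i+2)$-link.

If $m=0$, then $k=\mu+1=4$. The links $L_0$ and $L_1$ are the crossing chords $v_0v_2$ and $v_1v_3$, and together with the $7$-cycle they form a subdivision of $K_4$, a contradiction.

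If $m\ge1$, then three of the seven links $L_0,\dots,L_6$ use the same vertex $x_1$ of the triangle $C_1$. The three cyclic gaps between their indices sum to $7$, so two of these links are $L_i$ and $L_j$ with $j\in\{i+1,i+2\}$. As $v_i$ is adjacent to $x_1$, we may replace the first vertex of $L_j$ by $v_i$. The result is an $(i,j+2)$-link with $j+2\in\{i+3,i+4\}$. This link is good, a final contradiction.
\end{proof}

\end{document}
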